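\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Convergence of toric Bergman harmonic maps]
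{A short proof of the convergence of Bergman harmonic maps on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubinstein and Zelditch proved that a harmonic map from a compact manifold with
boundary into the space of toric K\"ahler metrics is the $C^2$ limit of harmonic
maps into the spaces of Bergman metrics. We give a short proof of their theorem.
An integration by parts on the moment polytope shows that the approximating inner
products are, to any order in $1/k$, the $L^2$ inner products of the limiting
metrics with respect to modified volume forms. The boundary of the polytope needs
no separate treatment. The same argument gives convergence in $C^\infty$, with a
complete asymptotic expansion.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to give a short proof of the theorem of
Rubinstein--Zelditch \cite{RZ} on the approximation of harmonic maps into the space
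of toric K\"ahler metrics by harmonic maps into the spaces of Bergman metrics. The
proof treats all points of the moment polytope at once, and all derivatives at once.
It therefore yields $C^\infty$ convergence with no more effort than the $C^2$
convergence stated in \cite{RZ}.

We first describe the problem. Let $(L,h_0)\to M$ be a Hermitian holomorphic line
bundle over a compact complex manifold of dimension $m$, with positive curvature form
$\omega\in c_1(L)$, and put $V=\int_M\omega^m$. A K\"ahler potential is a function
$\vp\in C^\infty(M)$ with
$\omega_\vp=\omega+\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\vp>0$, and it defines
the metric $h_\vp=e^{-\vp}h_0$ on $L$. The space $\hcal$ of K\"ahler potentials
carries the Mabuchi--Semmes--Donaldson metric
$\|\zeta\|_\vp^2=\frac1V\int_M\zeta^2\omega_\vp^m$ \cite{M,S,D1}. Its
finite-dimensional counterpart is the symmetric space $\bcal_k$ of Hermitian inner
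products on $H^0(M,L^k)$. One passes between the two by the maps
\[
\|s\|^2_{\Hilb_k(\vp)}=\frac1V\int_M|s|^2_{h_\vp^k}\,(k\omega_\vp)^m,
\qquad
\FS_k(I)=\frac1k\log\sum_i|s_i|^2_{h_0^k},
\]
where $\{s_i\}$ is an $I$-orthonormal basis. As is customary, we identify
$I\in\bcal_k$ with its Bergman potential $\FS_k(I)$.

By the work of Tian, Catlin and Zelditch \cite{T,C,Z1}, $\FS_k\circ\Hilb_k(\vp)$
tends to $\vp$ in $C^\infty$. For geodesics in place of points, Phong--Sturm
\cite{PS} proved a weak form of convergence, and Berndtsson \cite{B} proved uniform
convergence after twisting by the canonical bundle. On toric manifolds Song--Zelditch
\cite{SoZ} obtained $C^2$ convergence of geodesics, and Rubinstein--Zelditch \cite{RZ}
extended this to harmonic maps, that is, to critical points of the energy
$\int_N|d\vp|^2$ with fixed boundary values. Feng \cite{F} adapted their method to
principally polarized Abelian varieties. There the torus acts freely, and he obtained
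complete expansions in $C^\infty$.

From now on $(M,L,\omega)$ is toric, with real torus $T$ and moment polytope
$P\subset\R^m$. We write $\hcal(T)$ and $\bcal_k(T)$ for the $T$-invariant parts of
$\hcal$ and $\bcal_k$, and $\{\chi_\al\}_{\al\in kP\cap\Z^m}$ for the monomial basis
of $H^0(M,L^k)$. Let $N$ be a compact Riemannian manifold with smooth boundary and no
closed components. Let $G(y,q)\ge0$ be its Dirichlet Green function and $\nu$ the
outward unit normal. A map $N\to\hcal(T)$ is called smooth if it is smooth as a
function on $N\times M$.

\begin{theo}\label{Main}
Let $\psi:\partial N\to\hcal(T)$ be smooth. There is a unique harmonic map
$\vp:N\to\hcal(T)$ with boundary values $\psi$, and for each $k$ there is a unique
harmonic map $\vp_k:N\to\bcal_k(T)$ with boundary values $\FS_k\circ\Hilb_k(\psi)$,
namely
\begin{equation}\label{Formula}
\vp_k(y,z)=\frac1k\log\!\!\sum_{\al\in kP\cap\Z^m}\!\!|\chi_\al(z)|^2_{h_0^k}
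\exp\Big(\int_{\partial N}\partial_{\nu_q}G(y,q)
\log\|\chi_\al\|^2_{\Hilb_k(\psi(q))}\,dV_{\partial N}(q)\Big).
\end{equation}
The maps $\vp_k$ converge to $\vp$ in $C^2(N\times M)$. Moreover, there are
$\eta_1,\eta_2,\ldots\in C^\infty(N\times M)$ such that for all $n,r\ge0$,
\begin{equation}\label{Expansion}
\Big\|\vp_k-\vp-\sum_{j=1}^{n}k^{-j}\eta_j\Big\|_{C^r(N\times M)}
\le C_{n,r}\,k^{-n-1}.
\end{equation}
\end{theo}

The statement up to the $C^2$ convergence is \cite[Theorem 1.1]{RZ}. If the norms in
\eqref{Formula} are taken without the factor $k^m/V$, then $\vp_k$ changes by a
constant of size $O(k^{-1}\log k)$, which does not affect convergence.

When $N$ is the disc, $\vp$ solves the Wess--Zumino--Witten equation, or equivalently
a homogeneous complex Monge--Amp\`ere equation \cite{D1,RZ}. When $N$ is an interval,
Song--Zelditch obtained the rate $O(k^{-1/3+\eps})$ in $C^2$. They left open whether
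an expansion in powers of $1/k$ holds across the toric divisors (see the discussion
after their Theorem 1.1). The estimate \eqref{Expansion}, which to our knowledge is
new, shows that it does:

\begin{cor}
The Bergman geodesics associated to two points of $\hcal(T)$ converge in
$C^\infty([0,1]\times M)$ to the geodesic joining these points, and have a complete
asymptotic expansion in powers of $1/k$.
\end{cor}

The proof in \cite{RZ} rests on the asymptotics of the peak values of the individual
monomials, established in \cite{SoZ}. These change form as $\al/k$ approaches
$\partial P$, and are obtained by matching stationary phase with a Bargmann--Fock
model. The lattice sums are then localized, and each type of first and second
derivative is estimated by exhibiting a cancellation.

We use none of these steps. Rather than estimate the norm of a monomial, we
differentiate its logarithm with respect to the metric. The derivative is the average
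of a smooth function against the probability measure defined by that monomial, and
such averages can be expanded uniformly on $P$ by integrating by parts
(Lemma \ref{Parts}). It follows that the inner product defining $\vp_k(y)$ agrees, to
any order, with the $L^2$ inner product of $h^k_{\vp(y)}$ for a suitable volume form
(Lemmas \ref{Ratio} and \ref{Weight}). The expansion of the Bergman kernel on the
diagonal then gives \eqref{Expansion} for $r=0$. Since the error is smaller than any
prescribed power of $k$, a crude polynomial bound and interpolation take care of all
derivatives. The Bergman kernel expansion, which is also an input in \cite{RZ}, is the
only asymptotic result that we quote. We need it for a general volume form, but only in
the sup norm.

Several ideas are borrowed. The linearization of the harmonic map equation in
Section \ref{Legendre} is due to \cite{RZ}, and for geodesics to \cite{S,G,D1}. The
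ratio $\rcal_k$ of Section \ref{Sequence} comes from \cite{SoZ,RZ}. Expansions of the
averages in Lemma \ref{Parts} appear in Burns--Guillemin--Uribe \cite{BGU} and
Pokorny--Singer \cite{PoS}, and our proof of that lemma is the integration by parts
with which Sena-Dias \cite[\S5]{SD} computed the first two terms. Lemma \ref{Weight}
is an order-by-order correction in the manner of Donaldson \cite{D2}. It is an
elementary case of the principle that smooth functions of the quantized moment map are
Toeplitz operators (cf.\ \cite{Ch,Z2}). What we add is the use of these averages to
expand $\rcal_k$ to all orders on the closed polytope, and the resulting reduction of
the theorem to a change of volume form.

\section{Background results}\label{Background}

Smoothness on $P$ or $N$ always means smoothness up to the boundary. The letter $S$
denotes a compact parameter space: $\partial N$, $N$, or the product of $N$ with an
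interval. Constants never depend on $k$, on $\al$, or on the point of $S$, $P$ or $M$
under consideration.

We start with standard toric geometry; see \cite{Gu,A} and \cite[Chapter 2]{Ap}.
Write $z_j=e^{\rho_j/2+\sqrt{-1}\theta_j}$ on the open orbit. For $\vp\in\hcal(T)$ one
has $|\chi_\al|^2_{h_\vp^k}=e^{\al\cdot\rho-k\Phi(\rho)}$, where the convex function
$\Phi$ is the sum of $\vp$ and a fixed potential of $\omega$. The moment map
$\mu:M\to P$ and the symplectic potential $u=u_\vp$ are given by
\begin{equation}\label{Dual}
x=\mu=\nabla\Phi(\rho),\qquad u(x)+\Phi(\rho)=x\cdot\rho,\qquad \rho=\nabla u(x).
\end{equation}
Let $P=\bigcap_i\{l_i\ge0\}$, with one affine function $l_i$ of primitive integral
gradient for each facet. By the theorem of Guillemin and Abreu, $\vp\mapsto u_\vp$ is a
bijection from $\hcal(T)$ onto the convex set $\ucal$ of functions $u$ such that
$u-\sum l_i\log l_i\in C^\infty(P)$ and the restriction of $u$ to the relative interior
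of each face of $P$, including $P$ itself, has positive definite Hessian. We write
$u_*$ for the symplectic potential of $\vp=0$.

Since $\omega_\vp=\frac1{2\pi}\sum dx_j\wedge d\theta_j$, the moment map pushes
$\omega_\vp^m/V$ forward to $dx/|P|$, where $|P|=V/m!$ is the volume of $P$. Putting
$a=\al/k\in P$, we find that the norming constants are
\begin{equation}\label{Norms}
\qcal_k(u,\al):=\|\chi_\al\|^2_{\Hilb_k(\vp)}=\frac{k^m}{|P|}\int_PK\,dx,
\qquad
K=e^{\al\cdot\rho-k\Phi}=e^{k(u(x)+(a-x)\cdot\nabla u(x))}.
\end{equation}
In the coordinates $x$, the vector field $X_j=\partial/\partial\rho_j$ equals
$\sum_iu^{ij}\partial/\partial x_i$, where $(u^{ij})=(\nabla^2u)^{-1}$. The next lemma
is well known. We include the proof because we need it with parameters.

\begin{lem}\label{Smooth}
A family $\{\vp_s\}_{s\in S}$ in $\hcal(T)$ is smooth on $S\times M$ if and only if
$u_{\vp_s}-u_*$ is smooth on $S\times P$. In that case $\mu$ is smooth on $S\times M$,
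$K$ and $X_j$ are smooth on $S\times P$, and $X_j$ is tangent to every facet of $P$.
\end{lem}

\begin{proof}
Fix a vertex of $P$ and let $P'$ be the complement in $P$ of the facets that miss it.
After an affine automorphism of $\Z^m$, the vertex is $0$ and $P$ coincides near it
with $\R^m_{\ge0}$. Then $\mu^{-1}(P')$ is the chart $\C^m$ with coordinates $z$, and
$x\in P'$ corresponds bijectively to $w=(|z_1|^2,\ldots,|z_m|^2)\in\R_{\ge0}^m$.
Write $u=\sum x_j\log x_j+v$, with $v$ smooth on $P'$. By \eqref{Dual},
\[
w_j=x_je^{1+\partial_jv},\qquad \Phi=\sum_jx_j(1+\partial_jv)-v.
\]
The $j$-th row of the Jacobian $\partial w/\partial x$ is a positive multiple of
$(\delta_{ij}+x_j\partial_i\partial_jv)_i$. This is the $j$-th unit vector if $x_j=0$.
The principal minor on the remaining indices is a positive multiple of the Hessian
determinant of $u$ along the face through $x$. Hence $x\mapsto w$ is a diffeomorphism.

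If $v$ is smooth in $(s,x)$, the inverse function theorem shows that $x$ and $\Phi$ are
smooth in $(s,w)$, and so in $(s,z)$. Conversely, if $\Phi$ is smooth in $(s,z)$, it is
smooth in $(s,w)$ by Whitney's theorem on even functions \cite{W}. Then so are
$x_j=w_j\Phi_{w_j}$ and $v=-\Phi-\sum x_j\log\Phi_{w_j}$, since
$\Phi_{w_j}=e^{-1-\partial_jv}>0$. Hence $v$ is smooth in $(s,x)$. Finally,
$K=w^\al e^{-k\Phi}$ with $\al\in\Z^m_{\ge0}$, and $X_j=w_j\,\partial/\partial w_j$.
\end{proof}

Next comes the Tian--Catlin--Zelditch expansion \cite{T,C,Z1}. For a positive function
$W\in C^\infty(M)$ put
\[
\|s\|^2_{\Hilb_k(\vp,W)}=\frac1V\int_M|s|^2_{h^k_\vp}\,W\,(k\omega_\vp)^m,
\qquad
B_k(\vp,W)=\sum_i|s_i|^2_{h_\vp^k},
\]
where $\{s_i\}$ is orthonormal for $\Hilb_k(\vp,W)$.

\begin{theo}\label{TCZ}
{\rm(See \cite[Theorems 1.1 and 1.3]{DLM} or \cite[Theorem 4.1.1]{MM}.)}
Let $\vp_s\in\hcal$ and $W_s>0$ be smooth on $S\times M$. There are
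$b_j\in C^\infty(S\times M)$, with $b_0=V/(m!\,W_s)$, such that for every $p$
\[
B_k(\vp_s,W_s)=\sum_{j<p}k^{-j}b_j+O(k^{-p})\quad\text{uniformly on }S\times M.
\]
\end{theo}

In the references one takes the auxiliary bundle to be trivial, with Hermitian metric
$W_s$. The functions $W_sb_j$ are universal polynomials in the curvatures and their
derivatives, which is why they are smooth in $s$.

Lastly, the harmonic extension of a function $v$ on $\partial N$ is
\[
\ecal v(y)=-\int_{\partial N}\partial_{\nu_q}G(y,q)\,v(q)\,dV_{\partial N}(q),
\]
understood, like \eqref{Formula}, by continuity when $y\in\partial N$. For each $y$
this is an average of $v$ against a probability measure. The maximum principle and the
Schauder estimates \cite{GT} give
\begin{equation}\label{Schauder}
\|\ecal v\|_{C^0(N)}\le\|v\|_{C^0(\partial N)},\qquad
\|\ecal v\|_{C^j(N)}\le C_j\|v\|_{C^{j+1}(\partial N)}.
\end{equation}
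Being linear, $\ecal$ therefore maps $C^\infty(\partial N\times P)$ to
$C^\infty(N\times P)$. If $v$ is defined on all of $N$, we write $\ecal v$ for
$\ecal(v|_{\partial N})$.

\section{Legendre transform and the Dirichlet problem}\label{Legendre}

The existence of $\vp$ is proved as in \cite[\S3]{RZ}.

\begin{prop}\label{Existence}
There is a unique harmonic map $\vp:N\to\hcal(T)$ with boundary values $\psi$. The
symplectic potential of $\vp(y)$ is $u_y=u_*+f_y$, where $f=\ecal(u_\psi-u_*)$.
\end{prop}

\begin{proof}
For a smooth family $\vp_s$, differentiate $u_s(x)+\Phi_s(\rho)=x\cdot\rho$ in $s$ with
$\rho$ fixed. The terms containing $\partial_sx$ cancel by \eqref{Dual}, leaving
$\partial_s\vp_s=-(\partial_su_s)\circ\mu_s$. The energy of a smooth map
$N\to\hcal(T)$ is therefore $|P|^{-1}\int_{N\times P}|d_yu|^2\,dV_N\,dx$, and the map
is harmonic exactly when $u_y(x)$ is harmonic in $y$ for each $x$. This forces
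$u_y=u_*+f_y$.

Conversely, $f\in C^\infty(N\times P)$ by Lemma \ref{Smooth} and \eqref{Schauder}.
Along each face, the Hessian of $u_*+f_y$ is an average of the Hessians of the
$u_{\psi(q)}$, so it is positive definite. Thus $u_y\in\ucal$, and the corresponding
map $\vp$ is smooth by Lemma \ref{Smooth}.
\end{proof}

\section{The approximating sequence}\label{Sequence}

An invariant inner product is diagonal in the basis $\{\chi_\al\}$. In the coordinates
$\log\|\chi_\al\|^2$, the symmetric space metric on $\bcal_k(T)$ is a constant multiple
of the Euclidean one. So the Dirichlet problem in $\bcal_k(T)$ has the unique solution
$\|\chi_\al\|^2=e^{\lambda_\al(y)}$, where
\[
\lambda_\al=\ecal\big(\log\qcal_k(u_\psi,\al)\big).
\]
Applying $\FS_k$ gives \eqref{Formula}. It remains to prove \eqref{Expansion}, and for
this we write
\begin{equation}\label{Sigma}
\vp_k-\vp=\frac1k\log\Sigma_k,\qquad
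\Sigma_k(y,z)=\sum_{\al\in kP\cap\Z^m}
e^{-\lambda_\al(y)}|\chi_\al(z)|^2_{h^k_{\vp(y)}}.
\end{equation}
The sum $\Sigma_k$ would be the Bergman density $B_k(\vp(y),1)$ if the ratios
\[
\rcal_k(y,\al)=e^{-\lambda_\al(y)}\qcal_k(u_y,\al)
\]
were all equal to one. We shall see that they belong to the following class.

\begin{defin}
A sequence of functions $\sigma_k(s,\al)$ on $S\times(kP\cap\Z^m)$, continuous in $s$,
is a {\it symbol} if there are $\sigma^{(j)}\in C^\infty(S\times P)$ such that for every
$p$
\[
\sigma_k(s,\al)=\sum_{j<p}k^{-j}\sigma^{(j)}(s,\al/k)+O(k^{-p})
\]
uniformly in $(s,\al)$. We call $\sigma^{(0)}$ the leading coefficient.
\end{defin}

Nothing is required of the derivatives of the remainder. Sums and exponentials of
symbols are symbols, and so is $k\sigma_k$ when $\sigma^{(0)}=0$. Integrating a symbol
over a factor $[0,1]$ of $S$ gives a symbol. So does applying $\ecal$: the coefficients
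stay smooth, and the maximum principle bounds the remainder.

Given a smooth family $\{\vp_s\}_{s\in S}$ in $\hcal(T)$ and a function
$F\in C^\infty(S\times P\times P)$, define the averages
\[
\av F=\av F_k(s,\al)=\frac{\int_PF(s,a,x)\,K\,dx}{\int_PK\,dx},\qquad a=\al/k,
\]
where $K$ is the function \eqref{Norms} for $\vp_s$.

\begin{lem}\label{Parts}
There is a linear operator $D$ on $C^\infty(S\times P\times P)$, independent of $k$,
such that
\begin{equation}\label{Recursion}
\av F=F(s,a,a)+\frac1k\av{DF}.
\end{equation}
Consequently $\av F$ is a symbol, with leading coefficient $F(s,a,a)$.
\end{lem}

\begin{proof}
Since $P$ is convex, $F(s,a,x)=F(s,a,a)+\sum_j(x_j-a_j)F_j(s,a,x)$ with the smooth
functions $F_j=\int_0^1(\partial_{x_j}F)(s,a,a+\tau(x-a))\,d\tau$. Differentiating
$K=e^{\al\cdot\rho-k\Phi}$ in $\rho_j$ gives $X_jK=-k(x_j-a_j)K$. Hence
\[
\int_P(x_j-a_j)F_jK\,dx=-\frac1k\int_PF_j\,X_jK\,dx
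=\frac1k\int_P\Div_x(F_jX_j)\,K\,dx.
\]
There is no boundary term, because $X_j$ is tangent to the facets. This is
\eqref{Recursion} with $DF=\sum_j\Div_x(F_jX_j)$, which is smooth by
Lemma \ref{Smooth}. Iterating,
\[
\av F=\sum_{j<p}k^{-j}(D^jF)(s,a,a)+k^{-p}\av{D^pF},
\]
and $|\av{D^pF}|\le\sup|D^pF|$ because $K\ge0$.
\end{proof}

\section{Proof of Theorem 1.1}

We begin with the ratios $\rcal_k$.

\begin{lem}\label{Ratio}
The sequence $\log\rcal_k$ is a symbol with parameter space $N$.
\end{lem}

\begin{proof}
Consider the family $u_*+tf_y\in\ucal$, with parameters $(y,t)\in N\times[0,1]$, and
put $F=f_y(x)+(a-x)\cdot\nabla f_y(x)$. The exponent of $K$ in \eqref{Norms} is linear
in $u$, so by \eqref{Recursion}
\[
\partial_t\log\qcal_k(u_*+tf_y,\al)=k\av F=kf_y(a)+\av{DF}.
\]
Integrating in $t$ gives
\[
\log\qcal_k(u_y,\al)=\log\qcal_k(u_*,\al)+kf_y(a)+A_k(y,\al),
\]
where $A_k=\int_0^1\av{DF}\,dt$ is a symbol by Lemma \ref{Parts}. The first two terms on
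the right are harmonic in $y$, so they are unchanged by $\ecal$. Applying $\ecal$ to the
left side gives $\lambda_\al$. Subtracting, we obtain $\log\rcal_k=A_k-\ecal A_k$.
\end{proof}

Next we absorb $\rcal_k$ into the volume form.

\begin{lem}\label{Weight}
For each $p\ge1$ there are $\eps_0>0$ and a positive $T$-invariant function
$W_{y,\eps}(z)$, smooth on $N\times[0,\eps_0]\times M$, such that for $k\ge1/\eps_0$
\begin{equation}\label{Match}
\|\chi_\al\|^2_{\Hilb_k(\vp(y),W_{y,1/k})}=e^{\lambda_\al(y)}\big(1+O(k^{-p})\big).
\end{equation}
\end{lem}

\begin{proof}
Averages now refer to the family $\{\vp(y)\}_{y\in N}$. By Lemma \ref{Ratio},
$1/\rcal_k$ is a symbol with a positive leading coefficient $g_0(y,a)$. By
Lemma \ref{Parts}, the average of $g_0(y,x)$ is a symbol with the same leading
coefficient. Hence $k(1/\rcal_k-\av{g_0})$ is again a symbol. Call its leading
coefficient $g_1$, and repeat. After $p$ steps we have
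$g_0,\ldots,g_{p-1}\in C^\infty(N\times P)$ with
\[
\Big\langle\sum_{j<p}k^{-j}g_j(y,x)\Big\rangle=\frac1{\rcal_k}+O(k^{-p})
=\frac{1+O(k^{-p})}{\rcal_k}.
\]
Put $W_{y,\eps}(z)=\sum_{j<p}\eps^jg_j(y,\mu_y(z))$, where $\mu_y$ is the moment map of
$\vp(y)$. This function is smooth, and positive for small $\eps$. Multiplying the last
display by $\qcal_k(u_y,\al)$ gives \eqref{Match}.
\end{proof}

The monomials are orthogonal for the invariant inner product in \eqref{Match}, and the
terms of \eqref{Sigma} are nonnegative. Comparing term by term,
\[
\Sigma_k=B_k(\vp(y),W_{y,1/k})\,\big(1+O(k^{-p})\big).
\]
Apply Theorem \ref{TCZ} with $S=N\times[0,\eps_0]$, and expand its coefficients in
$\eps=1/k$ by Taylor's formula. We obtain $c_j\in C^\infty(N\times M)$, with $c_0>0$,
such that
\begin{equation}\label{Sup}
E_{p,k}:=\Sigma_k-\sum_{j<p}k^{-j}c_j=O(k^{-p})\quad\text{uniformly on }N\times M.
\end{equation}
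The coefficients of such an expansion are unique, so the $c_j$ do not depend on $p$.

To differentiate \eqref{Sup}, any polynomial bound on the derivatives will do.

\begin{lem}\label{Crude}
For every $r$ one has $\|\Sigma_k\|_{C^r(N\times M)}=O(k^{m+2r})$.
\end{lem}

\begin{proof}
A derivative of order $j$ in $q$ of the volume form $e^{-k\psi(q)}\omega_{\psi(q)}^m$ is
bounded by $Ck^j$ times that form. It follows that
$\log(\qcal_k(u_{\psi},\al)/\qcal_k(u_*,\al))$ is $O(k^j)$ in $C^j(\partial N)$ for
$j\ge1$. By \eqref{Schauder}, the derivatives of $\lambda_\al$ of order $j\ge1$ are
$O(k^{j+1})$, and hence $O(k^{2j})$.

Now work on a compact subset of one of the charts $\C^m$ from the proof of
Lemma \ref{Smooth}. Finitely many such sets cover $M$. A term of \eqref{Sigma} has the
form $e^{-\Psi}|z^\al|^2$, with $\Psi=\lambda_\al(y)+k\Phi_y(z)$. By the above, the
derivatives of $e^{-\Psi}$ of order $j$ are $O(k^{2j})e^{-\Psi}$. Each term is at most
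$\Sigma_k$, which is bounded by \eqref{Sup}. For fixed $y$, the function $\Psi$ varies
by $O(1)$ on the polydisc of radius $1/k$ about $z$. So the monomial is
$O(e^{\Psi(y,z)/2})$ on that polydisc, and by Cauchy's estimate its derivatives of order
$j$ at $z$ are $O(k^j)e^{\Psi(y,z)/2}$. By Leibniz's rule each term is $O(k^{2r})$ in
$C^r$, and there are $O(k^m)$ terms.
\end{proof}

We finish with the Landau--Kolmogorov interpolation inequality
$\|E\|^2_{C^r}\le C_r\|E\|_{C^0}\|E\|_{C^{2r}}$, valid on any compact manifold with
boundary (see \cite[Part II, \S2.2]{H}). Together with \eqref{Sup} and
Lemma \ref{Crude} it gives
\[
\|E_{p,k}\|^2_{C^r(N\times M)}=O(k^{-p+m+4r}).
\]
Given $n$ and $r$, take $p=2(n+1)+m+4r$. Then $E_{p,k}=O(k^{-n-1})$ in $C^r$, and so
\[
\Sigma_k=c_0+k^{-1}c_1+\cdots+k^{-n}c_n+O(k^{-n-1})\quad\text{in }C^r(N\times M).
\]
As $c_0>0$, the function $\log\Sigma_k$ has an expansion of the same kind. Dividing it
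by $k$ and using \eqref{Sigma} gives \eqref{Expansion}. The case $n=0$, $r=2$ is the
$C^2$ convergence, and Theorem \ref{Main} is proved. \qed

\begin{rem}
The first coefficient can be read off from the proof. For the function $F$ of
Lemma \ref{Ratio} one has
$F_j=-\frac12\sum_i\partial_i\partial_jf_y(a)(x_i-a_i)+O(|x-a|^2)$. So for $a$ in the
interior of $P$, the value of $DF$ at $x=a$ is
$-\frac12\partial_t\log\det\nabla^2(u_*+tf_y)(a)$. Since $c_0=|P|/g_0$, we get on the
open orbit
\[
\eta_1(y,z)=\log|P|+\tfrac12\Big(\ecal\big(\log\det\nabla^2u_\psi(x)\big)(y)
-\log\det\nabla^2u_y(x)\Big),\qquad x=\mu_y(z).
\]
Up to sign, the second term is the logarithm of the metric volume ratio of
\cite{SoZ,RZ}. It vanishes on $\partial N$. If $N$ is connected, the strict concavity of
$\log\det$ makes it negative for interior $y$, unless $\nabla^2u_{\psi(q)}(x)$ is
independent of $q$. In general, then, the rate $1/k$ cannot be improved, even by adding
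constants to $\vp_k$.
\end{rem}

\end{document}
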